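# Real-rootedness of the Kazhdan–Lusztig and Z-polynomials of braid arrangements, type B arrangements and Dowling geometries

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $Q_n(G)$ be the rank $n$ Dowling geometry of a group $G$ of order $q$. For $q=1$ it is the matroid of the Coxeter arrangement of type $A_n$ (the braid matroid), and for $q=2$ that of type $B_n$. For cyclic $G$, its Kazhdan–Lusztig polynomial records the intersection cohomology Betti numbers of the reciprocal plane of the reflection arrangement of $G(q,1,n)$.

Elias, Proudfoot and Wakefield [EPW] conjectured that the Kazhdan–Lusztig polynomial $P_M$ of a matroid is log-concave. Gedeon, Proudfoot and Young [GPY, Conjecture 3.2] conjectured that it is real-rooted. Proudfoot, Xu and Young [PXY, Conjecture 5.1] conjectured the same for the $Z$-polynomial.

**Previous results.** Cheng and Liu [CL] showed that $P_M$ need not be unimodal, so the question is which matroids satisfy these conjectures. Real-rootedness is known for fans, wheels and whirls [LXY], for thagomizer matroids and $K_{2,n}$ [Z1], and for sparse paving matroids [Z2, XZ].

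In types A and B, Proudfoot and Young [PY] and Proudfoot [P] determined the growth of each fixed coefficient. Ferroni and Larson [FL1, FL2] found combinatorial interpretations and generating functions. They verified real-rootedness for $Q_n(G)$ with $n\le15$ and left general $n$ open [FL2, §5]. To my knowledge, even unimodality of the braid Kazhdan–Lusztig polynomials was unknown.

**Theorem 1.** *For every $n$ and every finite group $G$, all zeros of $P_{Q_n(G)}$ and $Z_{Q_n(G)}$ are real and negative. In particular, all three conjectures hold for the Coxeter arrangements of types A and B.*

The coefficients are polynomials in $q$, so they make sense for real $q$. Theorem 1 follows from [FL2, Proposition 5.2], which covers $n\le15$, and part (a) below.

**Theorem 2.**

*(a) For real $q\ge1$ and $n\ge16$, both polynomials have only simple negative zeros.*

*(b) Fix $q\ge1$ and $0<\epsilon\le1$, and put $x_*=\log(1+i/\epsilon)-\epsilon^{-2}\log(1-i\epsilon)-i/\epsilon$. The number of zeros in $(-\epsilon^2,0)$ is $\frac n\pi\arg x_*+O(1)$ for $Z$, and $\frac n\pi\arg(1-e^{-\epsilon^2x_*})+O(1)$ for $P$.*

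*(c) The bound $q\ge1$ is sharp: for $0<q<1$ and large $n$, neither polynomial is log-concave.*

We exhibit enough sign changes on the negative axis. The first $O(\sqrt n)$ come from a dominant monomial, as in Hutchinson [H]. The others come from the phase of two conjugate singularities of the generating function, an idea used for rational generating functions by Forgács and Tran [FT]. The main work is a singularity analysis in the style of [FO], with explicit errors, that is uniform along the axis. Decimal constants below are bounds for explicit elementary functions.

### Results used

Put $a=1/q$. Let $P_n$ and $Z_n$ denote $a^n$ times the two polynomials. Except in the proof of Theorem 2(c), assume $0<a\le1$ and $n\ge16$. A matroid is *quasi series-parallel* if it has no $U_{2,4}$ or $M(K_4)$ minor.

**(F1)** [FL2, Theorem 1.1, dualized.] The coefficient $[t^j]Z_n$ is the sum of $a^{\#\text{components}}$ over quasi series-parallel matroids of rank $j$ on $[n]$. For $[t^j]P_n$, restrict the sum to cosimple matroids.

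**(F2)** [FL1, Proposition 2.10, Corollary 2.12.] A simple quasi series-parallel matroid of rank $j\ge1$ has at most $2j-1$ elements. The set $\mathcal T_j$ of those on $[2j-1]$ has size $(2j-3)!!\,(2j-1)^{j-2}$.

**(F3)** [FL2, §3.] Define $y(x)$ by $x=\log(1+y)+t^{-1}\log(1+ty)-y$. Then
$$f:=\sum_n Z_n(t)\frac{x^n}{n!}=\exp\Big(a\int_0^x(1+t+ty)\,dx\Big),\qquad \sum_n t^nP_n(1/t)\frac{(e^x-1)^n}{n!}=e^{-ax}f.$$
Since $Z_n$ is palindromic, also $\sum_n P_n(t)\big((e^{tx}-1)/t\big)^n/n!=e^{-atx}f$.

## 2. The first sign changes

Let $\sum_j d_jt^j$ be either $P_n$ or $Z_n$. Put
$$m_j=a+2j-1,\qquad b_0=d_0=a^n,\qquad b_j=\frac{a\,|\mathcal T_j|}{(2j-1)!}\,m_j^n\quad(j\ge1).$$
Let $j_0\ge2$ be the largest $j$ with $m_j^2\le3n/2$.

**Lemma 3.** *We have $d_j\le b_j$ for all $j$. Moreover $d_1\ge0.99\,b_1$, and $d_j\ge0.8\,b_j$ for $2\le j\le j_0$.*

*Proof.* Write $k=2j-1$ and $m=m_j$. For $T\in\mathcal T_j$ and $\pi:[n]\to\{0\}\cup[k]$, let $\pi^*T$ be the pullback matroid, with loops $\pi^{-1}(0)$. Give $(T,\pi)$ the weight $a^{1+|\pi^{-1}(0)|}/k!$. The total weight is $b_j$.

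Edge-maximal simple graphs without a $K_4$ minor are 2-trees [D, §7.3]. So every matroid $M$ counted by $d_j$ is some $\pi^*T$. The group $S_k$ acts freely on the pairs giving $M$, because an automorphism of a simple binary matroid fixing a basis pointwise is trivial. These pairs therefore have total weight at least $a^{1+\#\text{loops}}\ge a^{\#\text{components}}$. Hence $d_j\le b_j$.

The pairs with $\pi$ onto $[k]$ count their matroids with exactly the right weight. Choose $\pi$ at random according to the weights. For $j=1$, the pullback is cosimple if $|\pi^{-1}(1)|\ge3$. This fails with probability at most $137/2^{16}$.

For $j\ge2$, every element of $T$ lies in a triangle, so $T$ has no coloops and at most $k$ two-element cocircuits. The pullback is cosimple if $\pi$ is onto $[k]$ and no such cocircuit has both elements hit exactly once. Put $\nu=n/m$. For $j\le j_0$ we have $\nu\ge10/3$ and $k\le1.5\nu$. The failure probability is at most
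$$k(1-1/m)^n+k\nu^2(1-2/m)^{n-2}\le1.5\nu e^{-\nu-1/3}+1.5\nu^3e^{-2\nu}<0.2.\qquad\square$$

**Proposition 4.** *The numbers $\tau_j=3b_{j-1}/b_j$ increase for $1\le j\le j_0$. For these $j$, both $P_n(-\tau_j)$ and $Z_n(-\tau_j)$ have sign $(-1)^j$.*

*Proof.* Let $R_j=b_j/b_{j-1}$. For $j\ge1$,
$$R_{j+1}=\gamma_j\Big(\frac{m_{j+1}}{m_j}\Big)^n,\qquad \gamma_j=\frac{2j-1}{2j}\Big(\frac{2j+1}{2j-1}\Big)^{j-2}.$$
The sequence $\gamma_j$ begins $\frac16,\frac34,\frac76,1.44\ldots,1.64\ldots,1.78\ldots$, and $1.77<\gamma_j<e$ for $j\ge6$. Thus $\gamma_j/\gamma_{j-1}\le14/9$ for $j\ge3$. It follows that
$$\frac{R_2}{R_1}=\frac1{6a}\Big(\frac{a(a+3)}{(a+1)^2}\Big)^n\le\frac16,\qquad \frac{R_3}{R_2}\le\frac92\Big(\frac34\Big)^{16}<\frac19,\qquad \frac{R_{j+1}}{R_j}\le\frac{14}9e^{-8/3}<\frac19$$
for $3\le j\le j_0$. For the first inequality, the fraction in parentheses is at most $\min(3a,7/9)$ when $a\le\frac12$, and at most $e^{-(1-a)/4}$ otherwise.

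For $l\ge j+2$ we have $R_l/R_{j+1}\le(e/\gamma_j)(1-4/m_{j+1}^2)^n$. This is below $0.17$ for $j=1$, and below $1$ for $2\le j\le j_0$.

So for $2\le j\le j_0$, the terms $b_l\tau_j^l$ fall by a factor of at least $3$ at each step away from $l=j$. Those with $l-j$ odd sum to at most $\frac34b_j\tau_j^j$. For $j=1$ they sum to less than $0.85\,b_1\tau_1$. Apply Lemma 3. $\square$

## 3. The generating function on the negative axis

### 3.1 Notation

Let $\epsilon=\tan\phi\in(0,1]$, $s=\sin\phi$, $c=\cos\phi$ and $g=sc$. In (F3) put $t=-\epsilon^2$, $X=x/c^2$ and $Y=\epsilon y$. The letters $t,y$ are now free for other uses. We have
$$X=\frac{\log(1+Y/\epsilon)}{c^2}-\frac{\log(1-\epsilon Y)}{s^2}-\frac Yg,\qquad f=\Big(\frac{(s+cY)(c-sY)}g\,e^{Y^2/2}\Big)^a,\tag{1}$$
$$\frac{dY}{dX}=\frac{(s+cY)(c-sY)}{1+Y^2}=\frac{e^{-2i\phi}}{2(Y-i)}-\frac{ie^{-2i\phi}}4+\frac{ie^{2i\phi}}4\,\frac{Y-i}{Y+i}.\tag{2}$$

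We treat three cases together.

| Case | $\mu$ | $\Lambda$ |
|---|---|---|
| Z | $0$ | $Z_n(-\epsilon^2)$ |
| P | $-s^2$ | $P_n(-\epsilon^2)$ |
| P′ | $c^2$ | $(-\epsilon^2)^nP_n(-\epsilon^{-2})$ |

Set $z=e^{\mu X}$, $W=(z-1)/\mu$ (so $W=X$ in case Z), and $F=z^{-a}f$. By (F3), $\Lambda=n!\,c^{-2n}[W^n]F$. Also
$$\frac{d\log F}{dX}=aA(Y),\qquad A(Y)=\kappa-gY,\qquad \kappa=c^2-s^2-\mu.\tag{3}$$

A star denotes the value at $Y=i$. Write $X_*=u+iv$ and $c^2X_*=x_*=x_0+ih$, so that
$$x_0=\log\frac1s+\frac{\log c}{\epsilon^2},\qquad h=\frac\pi2-\frac1\epsilon+\Big(\frac1{\epsilon^2}-1\Big)\phi,\qquad F_*=\Big(\frac{ie^{-2i\phi}}{g\sqrt e\,z_*}\Big)^a.$$
Let $\beta=\arg W_*$ and $\omega=W_*/z_*$. Both $W_*$ and $\omega$ lie in the upper half-plane. Define
$$\Theta=(n-\tfrac32)\beta+(1+2a)\phi+(a+\tfrac32)\mu v-\tfrac{a\pi}2.$$

**Proposition 5.** *Suppose $\Theta=(2j-1)\pi/2$ with $j$ an integer. In cases Z and P, suppose also that $j>j_0$. Then $\Lambda$ has sign $(-1)^j$.*

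The proof occupies the rest of this section and Section 4.

### 3.2 Constants

The explicit formulas give
$$h\le\frac\pi2-\epsilon,\qquad x_0\ge\log\frac1s-\frac12,\qquad 0\le\log\frac1g-\frac12-x_0\le\frac{\epsilon^2}4.\tag{4}$$
Integrate $dX/dY$ along $Y=iy$, and put $\eta=y/(1-y^2)$. This gives
$$u=\cos2\phi\int_0^1\frac{\eta\,dy}{\eta^2+g^2},\qquad v=\int_0^\infty(1-y^2)\frac{g\,d\eta}{\eta^2+g^2},\qquad |X_*|\le\int_0^1\frac{dy}{\sqrt{\eta^2+g^2}}.$$
So $u$ and $v$ decrease with $\epsilon$, $u>0$ for $\epsilon<1$, and $\pi-2\le v\le\pi/2$. The last integral equals $\pi-2$ at $g=\frac12$. Its derivative in $g$ is at least $-1/g$, since $dy\le d\eta$. Hence
$$|X_*|\le\ell:=\log(1.57/g).$$

Put
$$p=s^2u,\quad \iota=\frac{-\log(3-2e^p)}{2p},\quad \lambda=\iota(u+s\ell),\quad \psi(r)=\sqrt r+\frac r2,\quad \Psi(r)=\int_0^r\psi=\frac23r^{3/2}+\frac{r^2}4.$$
The function $p$ is concave in $\epsilon^2$, with its maximum in $0.25<\epsilon^2<0.26$. The function $g\ell^k$ increases with $g$ while $\ell\ge k$, and never exceeds $1.57(k/e)^k$. These facts and evaluation at the endpoints give the following bounds in three ranges.

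| | I: $\epsilon\le0.1$ | II: $0.1\le\epsilon\le0.25$ | III: $0.25\le\epsilon\le1$ |
|---|---|---|---|
| $u$ | $\ge1.828$ | $[0.989,1.829]$ | $[0,0.990]$ |
| $\lvert X_*\rvert$ | $\ge2.334$ | $[1.652,2.335]$ | $[1.141,1.653]$ |
| $p\le$ | $0.0182$ | $0.0583$ | $0.09$ |
| $\iota\le$ | $1.029$ | $1.097$ | $1.16$ |
| $s\ell\le$ | $0.275$ | $0.461$ | $0.81$ |
| $g\Psi(2\iota\ell)\le$ | $1.70$ | $2.36$ | $2.67$ |
| $1+s+g\psi(2\iota\ell)\le$ | $1.62$ | $2.22$ | $3.19$ |

Let $p'=e^p-1$ in case P, and $p'=0$ otherwise. Put $L=\frac12\int_0^2|\omega|(1-p't)^{-1}dt$. From $\omega=X_*\int_0^1e^{-\mu X_*t}dt$ we get
$$|\omega|\le L\le1.11|\omega|,\qquad L\le\iota|X_*|,\qquad gL^{3/2}\le0.805,\qquad gL^2\le1.144.\tag{5}$$
In cases Z and P, $0.98|X_*|\le|\omega|\le1.047|X_*|$ and $|\mu\omega|\le0.6$. In case P′, $0.54\le\sin h\le|\omega|\le\ell$ and $|\mu\omega|\le1$. The last inequality holds because (4) gives $e^{-x_0}\le2\cos h$.

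### 3.3 Analytic continuation

Until the end of Section 4, assume $\epsilon<1$.

By (2) and its conjugate, $|dY/dX|\le\frac12\big(1+1/\operatorname{dist}(Y,\{\pm i\})\big)$. Comparison with $\psi'(r)=\frac12(1+r^{-1/2})$ gives a growth bound:

**(G)** If a closed set $S$ contains $\pm i$, and $Y$ starts in $S$, then $\operatorname{dist}(Y,S)\le\psi(r)$ after a path of $X$-length $r$.

Consequently, continuation along a path of finite length can fail only when $Y\to\pm i$. This requires $\operatorname{Re}X=u$, because $\operatorname{Re}X$ is a single-valued function of $Y$.

Formula (1) maps $(-\epsilon,1/\epsilon)$ bijectively onto $\mathbb R$. Let $\mathbb D_-=\{|s+cY|\le1\}$ and $\mathbb D_+=\{|c-sY|\le1\}$. Both boundary circles pass through $\pm i$.

**Lemma 6.** *The real inverse $Y(X)$ extends to functions $Y_-$ on $\operatorname{Re}X<u$ and $Y_+$ on $\operatorname{Re}X>u$. They are holomorphic functions of $e^{c^2X}$ and $e^{-s^2X}$ respectively, including at $0$, and*
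$$|s+cY_-|\le e^{c^2(\operatorname{Re}X-u)},\qquad |c-sY_+|\le e^{-s^2(\operatorname{Re}X-u)}.$$
*The function $Y_-$ continues across $\operatorname{Re}X=u$ except at $u\pm iv+2\pi i\mathbb Z/c^2$, where it tends to $\pm i$. The same holds for $Y_+$ with $s^2$ in place of $c^2$.*

*Proof.* Put $\zeta=s+cY$. Then $e^{c^2X}$ is a constant times $\zeta e^{-\zeta/s}(1-s\zeta)^{-c^2/s^2}$. On $|\zeta|=1$, its log-modulus is a strictly convex function of $\operatorname{Re}\zeta$. The minimum is at $\operatorname{Re}\zeta=s$, that is, at $Y=\pm i$.

By the argument principle, each value of modulus at most $e^{c^2u}$, other than the two critical values, is taken exactly once in $|\zeta|<1$. Near $\pm i$, one of the two sectors where $\operatorname{Re}X<u$ lies inside the disc, which gives the limits. Schwarz's lemma gives the inequality. For $Y_+$, exchange $s$ and $c$ and negate $X$ and $Y$. $\square$

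Thus $Y_-$ and $Y_+$ continue each other across the *gap* $\{\operatorname{Re}X=u,\ |\operatorname{Im}X|<v\}$. List the singular points of $Y_-$ in the upper half-plane as $X_m=u+ih_m/c^2$, where $(h_0,h_1,h_2,\ldots)=(h,\,2\pi-h,\,2\pi+h,\ldots)$.

We continue $F$ along rays in the $W$-plane. Parametrize them by $\rho=|W/W_*|$, and write a dot for $d/d\rho$. Then $|\dot X|=|W_*/z|$. On rays in the upper half-plane, $\operatorname{Im}X$ increases.

Suppose a ray has $\operatorname{Re}X=u$ at some $\rho_0\ge1$. Since $|z|$ is convex along rays, at $\rho_0+t$ with $0\le t\le2$ we have $|z/z_*|\ge1-p't$. Therefore
$$|\dot X|\le\frac{|\omega|}{1-p't},\qquad (X\text{-length since }\rho_0)\le Lt,\qquad \operatorname{Re}X-u\le\iota ut\ \text{ in cases Z and P}.\tag{6}$$

**Lemma 7.** *The function $F$ is holomorphic on the disc $\rho\le3$, slit radially from the images of those $X_m$ that are reached and from their conjugates. In case P′ and in range III, only $m=0$ occurs. In ranges I and II, slit $m$ starts at a radius $\rho_m$ with*
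$$\rho_m^2-1\ge0.97\,(h_m^2-h^2)/|x_*|^2.\tag{7}$$

*Proof.* In cases Z and P′, each ray meets $\operatorname{Re}X=u$ at most once, so Lemma 6 identifies the singularities. In cases P and P′ the point $z=0$ is regular, because $d\log F/dW=aA/z$ and $A$ vanishes there.

In case P, the point $u+ih'/c^2$, with $0\le\epsilon^2h'\le\pi$, has
$$\rho^2=\frac{\sinh^2(p/2)+\sin^2(\epsilon^2h'/2)}{\sinh^2(p/2)+\sin^2(\epsilon^2h/2)}.\tag{8}$$
In case Z, omit the symbols $\sinh$ and $\sin$. In both cases the gap is the part of the line where $\rho<1$.

*Ranges I and II.* The table gives $9s^2\ell^2<2u$. In case P this implies $9|1-z_*|^2<1-e^{-2p}$. By the power of a point, no ray meets the circle $|z|=|z_*|$ twice within $\rho\le3$. Also $|\arg z|\le\arcsin(3s^2\ell)<0.343$, so (8) gives (7).

*Range III.* If $h'\ge h_1>5.03$, then $2\epsilon^{-2}\sin(\epsilon^2h'/2)$ is at least $4.7$ for $\epsilon\le\frac12$, and at least $3.2$ for $\epsilon\ge\frac12$. In these two subranges, $8.01x_0^2+9h^2$ is at most $21$ and $9.4$ respectively. So (8) gives $\rho>3$, and all crossings lie below $X_1$.

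A ray entering through the gap follows $Y_+$, and can be singular on leaving only at $X_*$. A ray entering above $X_*$ follows $Y_-$, which is holomorphic on the whole strip $v<\operatorname{Im}X<\operatorname{Im}X_1$. So a second crossing creates no new singularity. $\square$

## 4. Proof of Proposition 5

### 4.1 Use of the hypothesis

In cases Z and P we have $\beta\le\beta_0:=\arg X_*$. If $\Theta\ge k\pi/2$ with $k\ge3$, then (4) gives
$$(n-\tfrac32)\beta_0\ge(k+a)\tfrac\pi2-3\epsilon\ge(k+a)h.$$
Thus
$$x_0\le\frac h{\beta_0}\le N:=\frac{n-3/2}{k+a}.\tag{9}$$

Take $k=2j-1$ with $j>j_0$, so that $k\ge5$ and $(k+a)^2>3n/2$. Put $\lambda_n=0.2n-0.68$. We claim that
$$L\le0.21n,\qquad |x_*|^2\le2n/3,\qquad a\lambda\le\lambda_n.\tag{10}$$
In ranges II and III this follows from the table, with no hypothesis on $\Theta$.

In range I, $\beta_0\le0.71$ and $h\ge1.4379$. Since $\sin^{-2}\beta_0-\beta_0^{-2}\le0.371$, (9) gives $|x_*|^2\le N^2+0.92$ and $x_0^2\le N^2-1.3$. The former yields the first two claims. The latter yields $x_0\le1.135N-0.611$, so
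$$\max\big(\lambda,\ \log\tfrac1g-\tfrac12\big)\le1.04x_0+0.283\le\bar\lambda(a):=\frac{1.181(n-3/2)}{5+a}-0.352.$$
Both $a\bar\lambda(a)$ and $(1+2a)\bar\lambda(a)$ increase on $[0,1]$, and $\bar\lambda(1)\le\lambda_n$. This proves (10), and also
$$(1+2a)\bar\lambda(a)\le3\lambda_n.\tag{11}$$
In case P′, $L\le2\le0.21n$.

### 4.2 The contour

Apply Cauchy's formula $n[W^n]F=\frac1{2\pi i}\oint W^{-n}\,dF$ to the slit disc. Let $J_m(t)$ be the jump of $F$ across slit $m$ at $\rho_m+t$, counterclockwise side minus clockwise side. Put
$$K=\tfrac43\,agF_*e^{-i\phi}\omega^{3/2},\qquad C=\frac{\Gamma(5/2)\,|K|}{\pi n^{3/2}|W_*|^n}.$$
Then $\arg(KW_*^{-n})=-\Theta$. After integration by parts, slit $0$ and its conjugate contribute
$$\frac1\pi\operatorname{Im}\Big[W_*^{-n}\Big(n\int_0^2J_0(t)(1+t)^{-n-1}dt+3^{-n}J_0(2)\Big)\Big].$$
Write $y=nt$ and separate the part $y\le10$. We obtain
$$n[W^n]F=C\big(\operatorname{Im}(e^{-i\Theta}I)+\mathcal E\big),\qquad I=\int_0^{10}\frac{J_0(t)}{Kt^{3/2}}\,\frac{y^{3/2}(1+t)^{-n-1}}{\Gamma(5/2)}\,dy.\tag{12}$$
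Here $\mathcal E$ comes from the rest of slit $0$, the other slits, and the circle. We show that $\operatorname{Re}I>|\mathcal E|$.

### 4.3 The main term

For $t\le1$, slit $0$ lies in the strip $0<\operatorname{Im}X<\pi/c^2$. This is clear in cases Z and P′. In case P, integrating $\operatorname{Im}\dot X=\operatorname{Im}W_*/|z|^2$ gives $c^2\operatorname{Im}X\le2h/(1-p')$. This is less than $\pi$ by (4), since $p'\le1.047\,\epsilon g\ell<0.61\epsilon$.

A real $Y$, reached from the upper half-plane, has $\operatorname{Im}X\in\{0,\pi/c^2,\pi/s^2\}$. So both branches of $Y$ issuing from $X_*$ stay in the upper half-plane over this strip.

Put $\xi=X-X_*$ and $\sigma=e^{-i\phi}\sqrt\xi$, with the principal root. Write the two branches as $i\pm\sigma+\sigma^2B_\pm$. The plus sign belongs to $Y_+$, which is the clockwise side of the slit.

**Claim.** *If $|\sigma|\le3/2$, then $|B_\pm+i/6|\le2/9$.*

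Put $b=B_\pm+i/6$ and $\varrho=(1\pm\sigma B_\pm)^{-1}$. Equation (2) gives $b(0)=0$ and
$$\xi\frac{db}{d\xi}=\delta+\frac i{12}(\varrho-1)-b\Big(1+\frac\varrho2\Big),\qquad |\delta|\le\frac14.$$
Suppose $|b|$ first reaches $2/9$ along a segment from $\xi=0$. There $|\sigma B_\pm|\le7/12$. With $d=|\varrho-1|$, this gives $\operatorname{Re}\varrho\ge\frac12+0.9d^2$. The derivative of $|b|$ with respect to $\log|\xi|$ is then at most $-\frac1{36}+\frac d{12}-\frac{d^2}{10}<0$. This contradiction proves the claim.

Now let $y\le10$, so that $t\le5/8$ and $|\xi|\le0.21y\le2.1$. Integrating (3) on the two branches gives
$$J_0=2F_*e^{aA(i)\xi+H_1}\sinh H_2,\qquad |H_1|\le\tfrac7{36}g|\xi|^2,\qquad H_2=\tfrac23age^{-i\phi}\xi^{3/2}(1+e_1),$$
with $|e_1|\le\sqrt{|\xi|}/6$. Hence $J_0/(Kt^{3/2})=e^\Xi(1+e_1)$, where
$$\Xi=aA(i)\xi+\frac32\log\frac\xi{\omega t}+H_1+\log\frac{\sinh H_2}{H_2}.$$

By (5), the last two terms have total modulus at most $0.17t$. The identity $\xi/(\omega t)=\int_0^1(1+\mu\omega t\theta)^{-1}d\theta$ gives
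$$\Big|\frac\xi{\omega t}-1\Big|\le\frac{|\mu\omega|t}{2(1-p't)},\qquad \frac32\Big|\log\frac\xi{\omega t}\Big|\le0.9|\mu\omega|t.$$

In case P′, $|A(i)|=s$, so $|\Xi|\le(0.81+0.9+0.17)t=1.88t$.

In case Z, $\xi=X_*t$. In case P, $|A(i)|=c$ and $|\omega-X_*|\le0.516s^2\ell^2$, so $|A(i)(\xi-X_*t)|\le0.881\,sg\ell^2t\le0.75st$. In both cases,
$$|\Xi-aA(i)X_*t|\le\big(0.17+(0.75+0.95s\ell)s\big)t.$$
Also $\operatorname{Re}(A(i)X_*)=\kappa u+gv\ge0$, and $|\operatorname{Im}(A(i)X_*)|\le\max(h,gu)\le\pi/2-s$.

It follows that $\operatorname{Re}\Xi\ge-\alpha_1t$ and $|\operatorname{Im}\Xi|\le\alpha_2t$, where $(\alpha_1,\alpha_2)$ is:

- $(0.46,\,1.79)$ in cases Z and P, ranges I and II;
- $(1.25,\,2.11)$ in cases Z and P, range III;
- $(1.88,\,1.88)$ in case P′.

In each situation $\cos(\alpha_2t)>0.249>|e_1|$. Therefore
$$\operatorname{Re}\frac{J_0}{Kt^{3/2}}\ge\max\Big(0,\ 1-\frac{\alpha_1y}{16}-\frac{\alpha_2^2y^2}{512}-\frac{\sqrt{0.21y}}6\Big).$$
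The second entry is negative for $y\ge10$. Also $(1+t)^{-n-1}\ge e^{-y-1/(2n)}\ge0.969e^{-y}$. Integrating the second entry over $(0,\infty)$ gives
$$\operatorname{Re}I\ge0.969\Big(1-\frac{5\alpha_1}{32}-\frac{35\alpha_2^2}{2048}-0.115\Big).\tag{13}$$
In the three situations this exceeds $0.73$, $0.59$ and $0.51$ respectively.

### 4.4 The rest of the slits

Put $\chi(t)=0.54t^{3/2}+0.29t^2$ and $E(t)=(e^{\chi(t)}-1)/\chi(t)$. By (5), $g\Psi(Lt)\le\chi(t)$.

On slit $m$, let $\xi=X-X_m$, and let $r\le Lt$ be the $X$-length travelled. Both branches start at some $Y_c\in\{\pm i\}$, where $|F|=|F_*|$. Suppose both remain in the half-plane of $Y_c$ up to length $r_c\le r$. By (G), $|Y-Y_c|\le\psi$ until then, and $|Y|\le1+\psi$ afterwards.

Integrate (3), and factor out the terms common to the two branches. This gives
$$|J_m|\le2|F_*|e^{a\kappa\operatorname{Re}\xi+agr_c}\big(e^{ag(\Psi(r)+r-r_c)}-1\big)\le2ag|F_*|e^{\lambda_nt}\big(E(t)\Psi(r)+r-r_c\big).\tag{14}$$
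The second inequality uses $a\kappa\operatorname{Re}\xi+agr\le\lambda_nt$. This follows from (6) and (10) in cases Z and P, and from $L\le2$ in case P′.

By (5) and (10), the term $E(t)\Psi(r)$ contributes at most $|K|\mathcal J(t)$ to (14), where
$$\mathcal J(t)=1.17\,t^{3/2}\big(1+0.172\sqrt{nt}\,\big)e^{\lambda_nt}E(t).$$
The term $r-r_c$ is handled as follows.

- On slit $0$, we may take $r_c=r$ for $t\le1$, and for all $t$ in case P′. Otherwise $r-r_c\le1.24|\omega|(t-1)$ and $|\omega|\ge1.11$. The extra contribution is at most $1.77(t-1)e^{\lambda_nt}|K|\le0.1|K|\mathcal J(t)$.
- On a slit $m\ge1$, reaching the real $Y$-axis takes length at least $v>1.3$. Since $r-1.3\le\Psi(r)/3$, we get $|J_m|\le\frac43|K|\mathcal J(t)$.

With $t=y/n$, define
$$M_n(y)=\frac{n^{3/2}\mathcal J(t)}{\Gamma(5/2)(1+t)^{n+1}}=\frac{1.17}{\Gamma(5/2)}\,y^{3/2}(1+0.172\sqrt y)\,e^{0.2y-0.68t}(1+t)^{-y/t-1}E(t).$$
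For fixed $y\ge10$, this increases with $t\le\min(2,y/16)$. Indeed, its logarithmic derivative is at least $\frac y{2(1+t)^2}-\frac1{1+t}-0.68>0$. So $M_n\le M_{16}$ on $[10,32]$.

On that interval $M_{16}$ is a sum of two log-convex functions, so the trapezoid rule overestimates its integral. Its values satisfy:

| $y$ | 10 | 12 | 14 | 16 | 20 | 24 | 32 |
|---|---|---|---|---|---|---|---|
| $M_{16}(y)\le$ | .066 | .038 | .023 | .0141 | .0066 | .0037 | .002 |

For $y\ge32$, comparison with $t=2$ gives $M_n(y)\le0.002e^{-0.286(y-32)}$. Hence
$$\int_{10}^{2n}M_n(y)\,dy+3M_n(2n)\le0.287+0.007+0.006=0.30.\tag{15}$$
At most $0.1$ of this comes from $y\ge16$. So the rest of slit $0$ contributes at most $0.31$ to $|\mathcal E|$.

The other slits occur only in ranges I and II. We have $h_1^2-h^2\ge2\pi^2$ and $h_m^2-h^2\ge\pi^2m^2$. By (7) and (10),
$$n(\rho_1-1)\ge10.7,\qquad n(\rho_m-1)\ge9m\quad(m\ge2).$$
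Moreover $\mathcal J(\rho-\rho_m)\le e^{-\lambda_n(\rho_m-1)}\mathcal J(\rho-1)$ and $\lambda_n\ge0.1575n$. By (15), the other slits together contribute at most
$$\tfrac43(0.30)\Big(e^{-0.1575\cdot10.7}+\sum_{m\ge2}e^{-0.1575\cdot9m}\Big)<0.11.$$

### 4.5 The circle

The circle $\rho=3$ contributes at most
$$\sqrt\pi\,n^{3/2}3^{1-n}\,D\,\frac{\operatorname{mean}|F|}{g|F_*|},\qquad D=\max_{\rho=3}\frac{|A\dot X|}{|\omega|^{3/2}}.\tag{16}$$
At $n=16$, $\sqrt\pi\,n^{3/2}3^{1-n}<7.91\cdot10^{-6}$. We use the two expressions
$$A=(c^2-\mu)-s(s+cY)=-(s^2+\mu)+c(c-sY).$$

**Case P′.** While $|z|\le|z_*|$, Lemma 6 gives $|A\dot X|\le s|\omega|$. Afterwards $|\dot X|\le|\omega|$, and (G) applies with $S=\mathbb D_-$. Therefore
$$\log|F|\le3s\ell+g\Psi(3\ell)\le6.58,\qquad D/g\le\frac{\sqrt2+\psi(6)}{\sqrt{0.54}}.$$
Also $|F_*|\ge1$ by (4). So (16) is less than $0.06$.

**Cases Z and P.** A ray that does not cross the gap has $Y\in\mathbb D_-$ at least until $\rho=1$. By (G), (6) and the first expression for $A$,
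$$a^{-1}\log|F|\le3\iota u+3sL+g\Psi(2L)\le3\lambda+g\Psi(2\iota\ell).$$

A ray that crosses the gap does so at $\rho<1$. As long as it follows $Y_-$ or $Y_+$ in their own half-planes, Lemma 6 gives $|A\dot X|\le(1+s)|\omega|$. If it does so throughout, then $a^{-1}\log|F|\le3(1+s)|\omega|$.

The remaining possibility is that the ray returns to $\operatorname{Re}X<u$ outside the gap. This happens only in case P, range III, and at $\rho\ge1$. In case P we have $|A\dot X|\le|\omega|$ on the $Y_+$ part. So (G) with $S=\mathbb D_+$ gives $a^{-1}\log|F|\le(3+s)|\omega|+g\Psi(2\iota\ell)$.

On all rays, $|A\dot X|\le\big(1+s+g\psi(2\iota\ell)\big)|\omega|/(1-2p')$. The table in §3.2 now gives the following, using $|X_*|-u\le0.583$ in range I.

| | I | II | III |
|---|---|---|---|
| $a^{-1}\log\lvert F\rvert\le$ | $3\lambda+1.8$ | $9.90$ | $8.94$ |
| $D\le$ | $1.12$ | $1.99$ | $3.72$ |

Next,
$$\frac1{g|F_*|}\le\sqrt e\,\exp\Big((1-a)\big(\log\tfrac1g-\tfrac12\big)\Big).$$
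Together with (11), this gives $|F|/(g|F_*|)\le\sqrt e\,e^{V}$, where $V=3\lambda_n+1.8$, $9.90$, $8.94$ in the three ranges.

On the half-circle $\operatorname{Re}W\le0$ we have $\operatorname{Re}X\le0$ and $Y\in\mathbb D_-$. So $\log|F|\le3as|\omega|\le2.6a$ there, and $V$ may be replaced by $V-6$. The mean of $|F|/(g|F_*|)$ is therefore at most $0.502\sqrt e\,e^V$.

The resulting bounds for (16) decrease with $n$. At $n=16$ they are less than $0.09$, $0.27$ and $0.19$ in the three ranges.

### 4.6 Conclusion

| | $\operatorname{Re}I\ge$ | $\lvert\mathcal E\rvert\le$ |
|---|---|---|
| Z and P, ranges I and II | $0.73$ | $0.31+0.11+0.27$ |
| Z and P, range III | $0.59$ | $0.31+0.19$ |
| P′ | $0.51$ | $0.31+0.06$ |

Thus $\operatorname{Re}I\ge|\mathcal E|+0.04$. When $\Theta=(2j-1)\pi/2$, we have $\operatorname{Im}(e^{-i\Theta}I)=(-1)^j\operatorname{Re}I$. So (12) proves Proposition 5 for $\epsilon<1$.

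Near $\epsilon=1$ the estimates use no hypothesis on $\Theta$, and $I$ is bounded. Letting $\epsilon\to1$ in (12) proves the remaining case. $\square$

## 5. Proof of Theorem 2

**(a)** We first join Propositions 4 and 5. Let $m=m_{j_0}$ and $\epsilon^2=\tau_{j_0}$. Then $\epsilon^2\le(3/\gamma_{j_0-1})e^{-2n/(m-1)}<1$. By (4),
$$x_0\ge\frac n{m-1}-c_0,\qquad c_0=\begin{cases}1.95&j_0=2,\\ 1.2&j_0\ge3.\end{cases}$$
The difference $\frac n{m-1}-\frac n{m+2}$ is at least $8/3$ in the first case and $16/9$ in the second. So $x_0>n/(m+2)$. By (9), in both cases Z and P,
$$\Theta<(2j_0+1)\pi/2\quad\text{at }\epsilon^2=\tau_{j_0}.\tag{17}$$

*The polynomial $Z_n$.* At $\epsilon=1$ we have $\beta=\pi/2$ and $\Theta=(n-1)\pi/2$. By (17) and the intermediate value theorem, we can extend the sequence $\tau_j$ to
$$0=\tau_0<\tau_1<\dots<\tau_{\lfloor n/2\rfloor}\le1,$$
with $\Theta=(2j-1)\pi/2$ at $\epsilon^2=\tau_j$ for each $j>j_0$. By Propositions 4 and 5, $Z_n(-\tau_j)$ has sign $(-1)^j$ for all $j$. This gives $\lfloor n/2\rfloor$ distinct zeros in $(-1,0)$. Palindromicity supplies their reciprocals, and the zero $-1$ when $n$ is odd. These are all $n$ zeros.

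*The polynomial $P_n$.* For $\tau>0$, define
$$\widetilde\Theta(\tau)=\begin{cases}\Theta_{\mathrm P}\text{ at }\epsilon=\sqrt\tau,&\tau\le1,\\ (n-1)\pi-\Theta_{\mathrm P'}\text{ at }\epsilon=1/\sqrt\tau,&\tau\ge1.\end{cases}$$
At $\epsilon=1$, cases P and P′ have $\beta=(\pi\mp h)/2$ and $\mu v=\mp h$. So the two definitions agree at $\tau=1$. As $\epsilon\to0$ in case P′, both $\beta$ and $\mu v$ tend to $\pi/2$. Hence $\widetilde\Theta(\tau)\to(n-2)\pi/2$ as $\tau\to\infty$.

On either side of $\tau=1$, Proposition 5 says that $P_n(-\tau)$ has sign $(-1)^j$ whenever $\widetilde\Theta(\tau)=(2j-1)\pi/2$ with $j>j_0$. As before, we obtain points $0=\tau_0<\dots<\tau_{\lfloor n/2\rfloor-1}$ where $P_n(-\tau_j)$ has sign $(-1)^j$.

For even $n$, this accounts for all zeros, since $\deg P_n<n/2$. For odd $n$, (F1) and (F2) show that $P_n$ has degree $(n-1)/2$ and positive leading coefficient. Its sign at $-\infty$ gives the last zero.

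**(b)** For fixed $\epsilon$ and large $n$, $\tau_{j_0}<\epsilon^2$. Choose the later $\tau_j$ below $\epsilon^2$ exactly when $(2j-1)\pi/2<\Theta(\epsilon)$. By (a), there is exactly one zero between consecutive points $-\tau_j$. So the number of zeros in $(-\epsilon^2,0)$ is $\Theta/\pi+O(1)=n\beta/\pi+O(1)$.

**(c)** Let $a>1$. The count of surjective maps in Lemma 3 is still exact. It gives $d_1\le b_1$ and $d_2\ge(1-o(1))b_2$. Therefore
$$\frac{d_0d_2}{d_1^2}\ge\frac{1-o(1)}{6a}\Big(\frac{a(a+3)}{(a+1)^2}\Big)^n\longrightarrow\infty.\qquad\square$$
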